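\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Dehn twists and linear Dirac operators]
{Dehn twists on spin 4-manifolds and linear Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Konno's theorem that, on a closed smooth spin
4-manifold of non-zero signature, no diffeomorphism of finite order is
homotopic to the Dehn twist about a $(\pm2)$-sphere.
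The original proof rests on the Seiberg--Witten equations and equivariant
$K$-theory. We use neither.
The main ingredients are the Weitzenb\"ock formula for a finite-dimensional
family of linear Dirac operators, Rellich's compactness theorem, and a mod 2
count of zeros on a lens space.
\end{abstract}

\maketitle

\section{Main results}
\label{sec: main}

Let $X$ be a smooth manifold; all manifolds in this paper are connected.
A finite subgroup of $\pi_0(\Diff(X))$ is called {\it realizable} if it lifts
isomorphically to a subgroup of $\Diff(X)$, and the {\it Nielsen realization
problem} is to decide when this happens.
For closed oriented surfaces it always does, by Kerckhoff~\cite{Ker83}.
For the $K3$ surface it does not, as was shown by Baraglia and
Konno~\cite{BK23} and by Farb and Looijenga~\cite{FL24}.
One counterexample in \cite{FL24} is the group of order 2 generated by the
Dehn twist about a $(-2)$-sphere.
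Konno extended this to all spin 4-manifolds of non-zero signature, and our
purpose is to give a simpler proof of his result:

\begin{theo}[Konno~{\cite[Theorem~1.1]{Ko24}}]
\label{theo: main}
Let $X$ be a closed oriented smooth spin 4-manifold whose signature
$\sigma(X)$ is not zero, and let $S \subset X$ be a smoothly embedded 2-sphere
with $[S]^2=\pm2$.
Then no diffeomorphism of $X$ of finite order is homotopic to the Dehn twist
$T_S$.
Consequently, the subgroup $\langle [T_S]\rangle \cong \Z/2$ of
$\pi_0(\Diff(X))$ is not realizable.
\end{theo}

As in \cite{FL24,Ko24}, we shall deduce this from a constraint on involutions.
For an orientation-preserving involution $\iota$ of $X$, write $b_+(X)$ and
$b_+^\iota(X)$ for the numbers of positive squares of the intersection form on
$H_2(X;\R)$ and on its $\iota$-invariant part, respectively.

\begin{theo}
\label{theo: involution}
Let $X$ be a closed oriented smooth 4-manifold with $\sigma(X)<0$.
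Let $\iota$ be an orientation-preserving smooth involution of $X$ that
preserves a spin structure and whose fixed-point set has a 2-dimensional
component. Then
\[
b_+(X)-b_+^\iota(X) \geq 2.
\]
\end{theo}

Theorem~\ref{theo: involution} is a special case of Kato's 10/8-type
inequality \cite[Theorem~2.3]{Ka22} together with its refinement
\cite[Theorem~3.1]{Ko24}, and this is how Theorem~\ref{theo: main} is obtained
in \cite{Ko24}.
That route passes through the compactness theorem for the Seiberg--Witten
equations, Furuta's finite-dimensional approximation theorem \cite{Fu01}, the
Thom isomorphism in equivariant $K$-theory, and tom Dieck's character formula.
Later work also relies on Seiberg--Witten theory: see \cite{AB25,KMT23} for
extensions to non-spin manifolds, and Lin and Sha~\cite{LS26} for a proof of
non-realizability, in a stronger form, for $(-2)$-spheres in manifolds of $K3$
type.

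The new point of this paper is that no non-linear differential equation is
needed.
The Seiberg--Witten equations couple a 1-form $a$ to a spinor $\phi$ by
$d^+a=q(\phi)$, where $q$ is a quadratic map, and this makes the curvature
term in the Weitzenb\"ock formula positive.
We obtain enough positivity from the explicit formula
\[
a=\sum_{k=1}^N (d\beta_k,q(\phi))_{L^2}\,\beta_k,
\]
in which $\beta_1,\dots,\beta_N$ are fixed smooth 1-forms.
For $\|\phi\|_{L^2}=1$, such an $a$ is automatically bounded in $C^1$, so all
the estimates are linear.
There is no gauge group, moduli space or elliptic bootstrapping, and the
fundamental group of $X$ plays no role.
The topological step takes place on a sphere of spinors alone, where the group
$\Z/4$ acts freely, and so a Stiefel--Whitney class does the work of
$K$-theory.
Both signs of $[S]^2$ are treated at once.

Several ideas are taken from the gauge-theoretic proofs.
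The use of $q$ in the Weitzenb\"ock formula is Witten's \cite{Wi94}.
The spaces of spinors in Section~\ref{sec: spinors} and their $\Z/4$-symmetry
are Kato's \cite{Ka22}; see also Tian and Wang~\cite{TW09} and
Nakamura~\cite{Na13}.
The plan of truncating the spectrum and applying a Borsuk--Ulam-type theorem is
Furuta's \cite{Fu01}, and ordinary cohomology has served in the latter step
before, for example in \cite{BF04,Ba25}.
For a different modification of the equation $d^+a=q(\phi)$, see Furuta and
Matsuo~\cite{FM14}.

The paper is arranged as follows.
Section~\ref{sec: spinors} collects standard facts on spinors.
Theorem~\ref{theo: involution} is proved in Section~\ref{sec: involution}, and
Theorem~\ref{theo: main} in Section~\ref{sec: Dehn}.
Section~\ref{sec: remarks} contains remarks on the other results of
\cite{Ko24}.

\section{Spinors and involutions}
\label{sec: spinors}

In this section and the next, $X$ and $\iota$ are as in
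Theorem~\ref{theo: involution}.
Choose an $\iota$-invariant metric, scaled so that its scalar curvature
satisfies $|\kappa|\leq4$.
We write $\langle\cdot,\cdot\rangle$ for pointwise real inner products, and
$(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ pairing and norm.

\subsection{The Weitzenb\"ock formula}

Let $W^\pm$ be the spinor bundles of a spin structure preserved by $\iota$.
They are quaternionic line bundles.
The quaternions $i,j$ act on the right by isometries, and commute with Clifford
multiplication, the spin connection $\nabla$ and the Dirac operator $D$.
Regarding $i$ as the complex structure, we twist by a real 1-form $a$:
\[
\nabla_a\phi=\nabla\phi+a\otimes\phi i,\qquad D_a\phi=D\phi+a\cdot\phi i .
\]
For $\phi\in\Gamma(W^+)$, define a self-dual 2-form $q(\phi)$ by
\[
\langle q(\phi),\omega\rangle=\langle\omega\cdot\phi i,\phi\rangle
\qquad(\omega\in\Lambda^+).
\]
The Weitzenb\"ock formula \cite[Theorem~II.8.17]{LM89} reads
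$D_a^2\phi=\nabla_a^*\nabla_a\phi+\frac{\kappa}{4}\phi+da\cdot\phi i$.
Since $\Lambda^-$ annihilates $W^+$, pairing with $\phi$ gives
\begin{equation}
\label{eq: W}
\|\nabla_a\phi\|^2+(da,q(\phi))\leq\|D_a\phi\|^2+\|\phi\|^2 .
\end{equation}

We also need the following pointwise facts, valid for every $a$:
\begin{equation}
\label{eq: q}
|q(\phi)|=\sqrt2\,|\phi|^2,\qquad
|\nabla q(\phi)|\leq2\sqrt2\,|\phi|\,|\nabla_a\phi| .
\end{equation}
Indeed, a suitable orthonormal basis of $\Lambda^+_x$ acts on
$W^+_x\cong\quat$ as left multiplication by $\sqrt2\,i,\sqrt2\,j,\sqrt2\,k$,
so that $|q(\phi)|=\sqrt2\,|\phi i\bar\phi|$.
The connection $\nabla_a$ is compatible with the metric, with Clifford
multiplication and with $i$, so differentiating the definition of $q$ gives
$\langle\nabla_v q(\phi),\omega\rangle
=2\langle\omega\cdot\phi i,\nabla_{a,v}\phi\rangle$ for a tangent vector $v$.
The inequality follows.

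\subsection{The action of the involution}

Let $\tilde\iota$ be a lift of $\iota$ to the spin structure.
Its square covers the identity of the frame bundle, and so is $\pm1$.
At a point of a fixed surface, $d\iota$ is the rotation by $\pi$ in a 2-plane,
whose lifts $\pm e_1e_2\in\Spin(4)$ have square $-1$.
Hence $\tilde\iota^2=-1$.
The lift acts $\quat$-linearly on spinors and commutes with $D$.
Following Kato~\cite[Section~4]{Ka22}, set
\[
V^\pm=\{\phi\in\Gamma(W^\pm)\mid\tilde\iota\phi=\phi j\},\qquad
A^p=\{\alpha\in\Omega^p(X)\mid\iota^*\alpha=-\alpha\}.
\]
We regard $V^\pm$ as complex vector spaces, with complex structure given by
$j$.
Since $ij=-ji$, we have
\begin{equation}
\label{eq: symmetry}
D_{-a}(\phi j)=(D_a\phi)j,\qquad q(\phi j)=-q(\phi).
\end{equation}
Combining this with $\tilde\iota(D_a\phi)=D_{\iota^*a}(\tilde\iota\phi)$ and
$q(\tilde\iota\phi)=\iota^*q(\phi)$, we see that $D_a\phi\in V^-$ and
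$q(\phi)\in A^2$ whenever $a\in A^1$ and $\phi\in V^+$.

For $\lambda>0$, let $V^\pm_\lambda\subset V^\pm$ be the finite-dimensional
subspace spanned by the eigenvectors of $D^2$ with eigenvalue at most
$\lambda^2$.
The map $\phi\mapsto(\tilde\iota\phi)j^{-1}$ is an involution that commutes
with $D$ and anticommutes with $i$.
Its eigenspaces give a $D$-invariant splitting
$\Gamma(W^\pm)=V^\pm\oplus V^\pm i$.
By the Atiyah--Singer theorem \cite{AS68}, $D:\Gamma(W^+)\to\Gamma(W^-)$ has
complex index $-\sigma(X)/8$, so $D:V^+\to V^-$ has real index $-\sigma(X)/8$.
As $D$ identifies the eigenspaces in $V^+$ and $V^-$ for each non-zero
eigenvalue, we obtain
\begin{equation}
\label{eq: index}
\dim_\C V^+_\lambda-\dim_\C V^-_\lambda=-\frac{\sigma(X)}{16}>0 .
\end{equation}

Finally, let $\calH\subset A^2$ be the subspace of self-dual harmonic forms.
By Hodge theory, $\dim\calH=b_+(X)-b_+^\iota(X)$.

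\section{Proof of Theorem~\ref{theo: involution}}
\label{sec: involution}

\subsection{A finite family of 1-forms}

Let $\calK$ be the set of self-dual forms $\omega\in A^2$ such that
\[
\omega\perp\calH,\qquad \|\omega\|_{L^1}=\sqrt2,\qquad
\|\nabla\omega\|_{L^1}\leq4 .
\]

\begin{lem}
\label{lem: forms}
There are $\beta_1,\dots,\beta_N\in A^1$ such that
$\sum_k(d\beta_k,\omega)^2>2$ for all $\omega\in\calK$.
\end{lem}

\begin{proof}
By the Rellich--Kondrachov theorem \cite[Section~5.7]{Ev10}, the inclusion
$W^{1,1}\subset L^1$ is compact, so the closure $\overline{\calK}$ of $\calK$
in $L^1$ is compact.
Each $\omega\in\overline{\calK}$ is non-zero and self-dual, satisfies
$\iota^*\omega=-\omega$, and pairs trivially with $\calH$.

Suppose that such an $\omega$ has $(d\beta,\omega)=0$ for all $\beta\in A^1$.
Since $\omega$ also pairs trivially with $\iota$-invariant forms, it then pairs
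trivially with all exact forms and all self-dual harmonic forms.
By the Hodge decomposition, every smooth self-dual form is the sum of a
self-dual harmonic form and the self-dual part of an exact form.
Hence $\omega=0$, a contradiction.

Since $\beta$ may be rescaled, it follows that the open sets
$\{\omega\mid(d\beta,\omega)^2>2\}$, for $\beta\in A^1$, cover
$\overline{\calK}$. Take a finite subcover.
\end{proof}

Fix these forms. For $\phi\in V^+$, set
\[
a(\phi)=\sum_{k=1}^N(d\beta_k,q(\phi))\,\beta_k\in A^1 .
\]
Let $P_\lambda:V^-\to V^-_\lambda$ and $\Pi:A^2\to\calH$ be the
$L^2$-orthogonal projections.
On the $L^2$-unit sphere of $V^+_\lambda$, define a continuous map
\[
f_\lambda:S(V^+_\lambda)\to V^-_\lambda\oplus\calH,\qquad
f_\lambda(\phi)=\bigl(P_\lambda D_{a(\phi)}\phi,\ \Pi q(\phi)\bigr).
\]

\begin{prop}
\label{prop: no zero}
If $\lambda$ is large, then $f_\lambda$ has no zero.
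\end{prop}

\begin{proof}
Suppose that $f_\lambda(\phi)=0$, and put $a=a(\phi)$ and
$\psi=a\cdot\phi i\in V^-$.
Since $D\phi\in V^-_\lambda$, we have
\[
D\phi=-P_\lambda\psi,\qquad D_a\phi=\psi-P_\lambda\psi .
\]
Below, $C_1$ and $C_2$ are constants independent of $\lambda$ and $\phi$.
By \eqref{eq: q} we have $\|q(\phi)\|_{L^1}=\sqrt2$, so the coefficients
$(d\beta_k,q(\phi))$ are bounded, and $|a|,|\nabla a|\leq C_1$ everywhere.
Hence $\|D\phi\|\leq\|\psi\|\leq C_1$, and \eqref{eq: W} for the zero 1-form
gives $\|\nabla\phi\|^2\leq C_1^2+1$.
The Leibniz rule now yields $\|D\psi\|\leq C_2$.
Therefore, if $\lambda\geq C_2$,
\[
\|D_a\phi\|=\|\psi-P_\lambda\psi\|\leq\lambda^{-1}\|D\psi\|\leq1 .
\]
Substituting this and the definition of $a$ into \eqref{eq: W}, we obtain
\begin{equation}
\label{eq: key}
\|\nabla_a\phi\|^2+\sum_{k=1}^N(d\beta_k,q(\phi))^2\leq2 .
\end{equation}
In particular $\|\nabla_a\phi\|\leq\sqrt2$, so
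$\|\nabla q(\phi)\|_{L^1}\leq4$ by \eqref{eq: q} and the Cauchy--Schwarz
inequality.
As $\Pi q(\phi)=0$, this shows that $q(\phi)\in\calK$.
But then \eqref{eq: key} contradicts Lemma~\ref{lem: forms}.
\end{proof}

\subsection{A Borsuk--Ulam-type lemma}

The next lemma is a standard computation on a lens space.

\begin{lem}
\label{lem: BU}
Let $m>n\geq0$, and let $f=(u,h):S(\C^m)\to\C^n\oplus\R$ be a continuous map
with $u(iz)=iu(z)$ and $h(iz)=-h(z)$. Then $f$ has a zero.
\end{lem}

\begin{proof}
Restricting $f$, we may assume that $m=n+1$.
Maps with the given symmetry are the sections of a real vector bundle of rank
$2n+1$ over the closed manifold $S^{2n+1}/\langle i\rangle$.
The section
\[
(z_0,z_1,\dots,z_n)\mapsto\bigl(z_1,\dots,z_n,\operatorname{Re}(z_0^2)\bigr)
\]
is transverse to the zero section and vanishes at exactly one point, the orbit
of $(e^{\pi i/4},0,\dots,0)$.
So the top Stiefel--Whitney class of the bundle is non-zero, and every
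continuous section vanishes somewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: involution}]
By \eqref{eq: symmetry} we have $a(\phi j)=-a(\phi)$, and so replacing $\phi$
by $\phi j$ multiplies the two components of $f_\lambda(\phi)$ by $j$ and $-1$
respectively.
If $\dim\calH\leq1$, we may regard $\calH$ as a subspace of $\R$.
Then $f_\lambda$ has a zero for every $\lambda$, by \eqref{eq: index} and
Lemma~\ref{lem: BU}.
This contradicts Proposition~\ref{prop: no zero}.
\end{proof}

\section{Proof of Theorem~\ref{theo: main}}
\label{sec: Dehn}

\subsection{Dehn twists and spin structures}

We refer to \cite[Section~2]{Se08} for the construction of $T_S$; the case
$[S]^2=2$ is obtained from the case $[S]^2=-2$ by reversing the orientation of
$X$.
The twist is supported in a tubular neighborhood of $S$, its square is isotopic
to the identity, and it acts on $H_2(X;\R)$ as the reflection
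\[
x\mapsto x-2\,\frac{x\cdot[S]}{[S]^2}\,[S].
\]

\begin{lem}
\label{lem: spin}
If $X$ is spin, every diffeomorphism $g$ homotopic to $T_S$ preserves some spin
structure.
\end{lem}

\begin{proof}
Let $\fraks$ be a spin structure.
The difference of $T_S^*\fraks$ and $\fraks$ is a class in $H^1(X;\Z/2)$ that
vanishes outside a tubular neighborhood of $S$.
Every loop can be pushed off this neighborhood, so the class is zero and $T_S$
preserves $\fraks$ (compare \cite[Lemma~5.1]{Ko24}).

An orientation-preserving diffeomorphism preserves some spin structure if and
only if its mapping torus is spin.
The mapping tori of $g$ and $T_S$ are homotopy equivalent, and $w_2$ is a
homotopy invariant of closed manifolds by Wu's formula
\cite[Theorem~11.14]{MS74}.
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theo: main}}

We use the $G$-signature theorem in the following form
\cite[Proposition~6.15]{AS68}.
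Let $\iota$ be an orientation-preserving smooth involution of $X$, and let
$E^\pm\subset H_2(X;\R)$ be the $(\pm1)$-eigenspaces of $\iota_*$.
Then the difference of signatures $\sigma(E^+)-\sigma(E^-)$ equals the
self-intersection number of the 2-dimensional part of the fixed-point set.

\begin{proof}[Proof of Theorem~\ref{theo: main}]
Orient $X$ so that $\sigma(X)<0$.
Then $\sigma(X)\leq-8$, since $-\sigma(X)/8$ is the index of the Dirac
operator.
Suppose that $g$ has finite order and is homotopic to $T_S$.
Since $g_*$ is a reflection, the order of $g$ is an even number $2m$.
The involution $\iota=g^m$ preserves the orientation and, by
Lemma~\ref{lem: spin}, a spin structure.
It acts on $H_2(X;\R)$ as the identity or as a reflection, so
$\dim E^-\leq1$. Hence
\[
\sigma(E^+)-\sigma(E^-)=\sigma(X)-2\sigma(E^-)\neq0,
\]
and the fixed-point set of $\iota$ contains a surface.
Theorem~\ref{theo: involution} now gives
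\[
2\leq b_+(X)-b_+^\iota(X)\leq\dim E^-\leq1,
\]
a contradiction.
The last assertion follows, because a lift of $\langle[T_S]\rangle$ to
$\Diff(X)$ would contain an involution isotopic to $T_S$.
\end{proof}

\section{Additional remarks}
\label{sec: remarks}

\begin{rem}
The bound in Theorem~\ref{theo: involution} is attained.
If $X$ is a $K3$ surface that doubly covers $\mathbb{CP}^2$, branched along a
smooth sextic, and $\iota$ is the covering involution, then $b_+(X)=3$ and
$b_+^\iota(X)=1$.
\end{rem}

\begin{rem}
In \cite[Theorem~1.2]{Ko24}, Konno constructs a mapping class of order 2 of
$X=mK3\#n(S^2\times S^2)$, $m>0$, that is realizable topologically but not
smoothly.
Its action on homology fixes a maximal positive-definite subspace and has
$\sigma(E^+)-\sigma(E^-)=6m+2n\neq0$.
So the smooth non-realizability also follows from
Theorem~\ref{theo: involution}, by the argument of Section~\ref{sec: Dehn}.
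\end{rem}

\begin{rem}
Proposition~\ref{prop: no zero} holds for any value of $\dim\calH$.
Extend $f_\lambda$ radially to a proper $\Z/4$-equivariant map
$F:V^+_\lambda\to V^-_\lambda\oplus\calH$.
Then $F\times F$ is a proper equivariant map between the complexifications of
these real representations, and the $K$-theoretic Borsuk--Ulam theorem
\cite[Theorem~3.3]{Ko24} applies to it with $m_0=0$ and $m_1=\dim\calH>0$.
Under the hypotheses of Theorem~\ref{theo: involution}, this gives the full
inequality
\[
-\frac{\sigma(X)}{16}+1\leq b_+(X)-b_+^\iota(X)
\]
of Kato and Konno.
Thus the general inequality does not require the Seiberg--Witten equations
either, although for it we still rely on $K$-theory.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB25}
M.~Arabadji and R.~\.{I}.~Baykur,
\emph{Nielsen realization in dimension four and projective twists},
Adv. Math. \textbf{463} (2025), 110112.

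\bibitem{AS68}
M.~F.~Atiyah and I.~M.~Singer,
\emph{The index of elliptic operators. III},
Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem{Ba25}
D.~Baraglia,
\emph{Exotic embedded surfaces and involutions from Real Seiberg--Witten
theory}, arXiv:2504.00281.

\bibitem{BK23}
D.~Baraglia and H.~Konno,
\emph{A note on the Nielsen realization problem for K3 surfaces},
Proc. Amer. Math. Soc. \textbf{151} (2023), 4079--4087.

\bibitem{BF04}
S.~Bauer and M.~Furuta,
\emph{A stable cohomotopy refinement of Seiberg--Witten invariants. I},
Invent. Math. \textbf{155} (2004), 1--19.

\bibitem{Ev10}
L.~C.~Evans,
\emph{Partial differential equations}, 2nd ed.,
Grad. Stud. Math. 19, Amer. Math. Soc., 2010.

\bibitem{FL24}
B.~Farb and E.~Looijenga,
\emph{The Nielsen realization problem for K3 surfaces},
J. Differential Geom. \textbf{127} (2024), 505--549.

\bibitem{Fu01}
M.~Furuta,
\emph{Monopole equation and the $\frac{11}{8}$-conjecture},
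Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem{FM14}
M.~Furuta and S.~Matsuo,
\emph{The perturbation of the Seiberg--Witten equations revisited},
arXiv:1405.1219.

\bibitem{Ka22}
Y.~Kato,
\emph{Nonsmoothable actions of $\Z_2\times\Z_2$ on spin four-manifolds},
Topology Appl. \textbf{307} (2022); arXiv:1708.08030.

\bibitem{Ker83}
S.~P.~Kerckhoff,
\emph{The Nielsen realization problem},
Ann. of Math. (2) \textbf{117} (1983), 235--265.

\bibitem{Ko24}
H.~Konno,
\emph{Dehn twists and the Nielsen realization problem for spin 4-manifolds},
Algebr. Geom. Topol. \textbf{24} (2024), 1739--1753.
Numbering as in arXiv:2203.11631.

\bibitem{KMT23}
H.~Konno, J.~Miyazawa and M.~Taniguchi,
\emph{Involutions, links, and Floer cohomologies}, arXiv:2304.01115.

\bibitem{LM89}
H.~B.~Lawson and M.-L.~Michelsohn,
\emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{LS26}
Y.~Lin and Y.~Sha,
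\emph{On the homotopy coherent Nielsen realization problem for K3-type
4-manifolds}, arXiv:2606.24482.

\bibitem{MS74}
J.~W.~Milnor and J.~D.~Stasheff,
\emph{Characteristic classes}, Princeton University Press, 1974.

\bibitem{Na13}
N.~Nakamura,
\emph{$\mathrm{Pin}^-(2)$-monopole equations and intersection forms with local
coefficients of four-manifolds},
Math. Ann. \textbf{357} (2013), 915--939.

\bibitem{Se08}
P.~Seidel,
\emph{Lectures on four-dimensional Dehn twists},
Symplectic 4-manifolds and algebraic surfaces,
Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\bibitem{TW09}
G.~Tian and S.~Wang,
\emph{Orientability and real Seiberg--Witten invariants},
Internat. J. Math. \textbf{20} (2009), 573--604.

\bibitem{Wi94}
E.~Witten,
\emph{Monopoles and four-manifolds},
Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
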